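\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CHBR}{\mathsf{HBR}_{\mathrm{coc}}}
\newcommand{\Coalg}{\mathsf{Coalg}_{\mathrm{coc}}}
\newcommand{\Hopf}{\mathsf{Hopf}_{\mathrm{coc}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Cocommutative Hopf braces are semi-abelian]{An elementary proof that cocommutative Hopf braces form a semi-abelian category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cocommutative Hopf braces are the skew braces internal to cocommutative coalgebras. Gran and Sciandra showed that, over any field, they form a semi-abelian and strongly protomodular category. We give a short proof of this theorem from first principles. It uses neither Newman's correspondence nor the semi-abelianness of cocommutative Hopf algebras, and it needs no computation with the compatibility between the two products. Regularity and exactness are obtained together from one statement on reflexive relations, which rests on the existence of a common eigenvector for commuting matrices.
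\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A skew brace \cite{GV} is a set with two group structures linked by a twisted distributive law. On replacing sets by coalgebras one arrives at the Hopf braces of Angiono, Galindo and Vendramin \cite{AGV}, which give rise to Yang--Baxter operators in the cocommutative case. Gran and Sciandra proved that the category $\CHBR$ of cocommutative Hopf braces over an arbitrary field is semi-abelian and strongly protomodular \cite[Theorems 5.2 and 7.1]{GS}.

Their argument starts from Newman's correspondence between Hopf subalgebras and left ideal coideals \cite{Newman}, and from the theorem of Gran, Sterck and Vercruysse, itself based on that correspondence, that the category $\Hopf$ of cocommutative Hopf algebras is semi-abelian \cite{GSV}. It then characterizes kernels, checks that a kernel generates the same ideal for both products, constructs image factorizations, and shows that direct images of kernels are kernels. A criterion from \cite{JMT} and the coproducts of Agore and Chirvasitu \cite{AC} complete the proof of semi-abelianness. Bevilacqua \cite{Be} has extended this property to coalgebraic models of $\Omega$-groups, again by transferring it from $\Hopf$. Sciandra and Zuo \cite{SZ} treat cocommutative Hopf monoids through a generalization of Newman's correspondence, under faithful flatness and coflatness hypotheses.

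The aim of this note is to prove the theorem of Gran and Sciandra without any of these results. Two observations make this possible. The first is that one should divide by relations instead of kernels. If $r_1,r_2\colon R\to A$ is a reflexive relation, the subspace $(r_2-r_1)(R)$ is an ideal for both products by bilinearity alone, so the products never have to be compared. The second is that a single calculation describes every pullback of the resulting quotient map. It shows that regular epimorphisms are stable and, when the map is pulled back along itself, that $R$ is a kernel pair.

After recalling the definitions, we verify the Split Short Five Lemma (Proposition \ref{prop:proto}) and present coproducts by generators and relations (Proposition \ref{prop:coprod}). We then use a common eigenvector twice: to see that monomorphisms are injective (Lemma \ref{lem:mono}), and to see that relative Hopf modules become free over the algebraic closure (Lemma \ref{lem:free}). These lemmas give the statement on reflexive relations (Proposition \ref{prop:key}), and with it semi-abelianness (Theorem \ref{thm:main}). Strong protomodularity (Theorem \ref{thm:strong}) is then reduced to a remark on ordinary skew braces.

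Several ingredients are classical, although we prove them here. The use of the Yoneda lemma for protomodularity is due to Bourn \cite{Bourn91}, and Hopf braces are treated as internal skew braces in \cite{Be}. The freeness argument goes back to Radford \cite{Radford}. The device of applying $M\mapsto M/MK^+$ to a cotensor product comes from Takeuchi \cite{Takeuchi}; see also \cite{Masuoka} for the approach to Newman's theorem through flatness. Our contribution is the direct passage from these ideas to Barr-exactness. \medskip

\noindent\textit{Notations and conventions}. Throughout, $\Bbbk$ is any field and $\ot=\ot_\Bbbk$. Every coalgebra is coassociative, counital and cocommutative. We write $\Delta(a)=a_1\ot a_2$ for comultiplications and $\rho(m)=m_0\ot m_1$ for right coactions, and we put $K^+=\ker(\varepsilon_K)$. The symbol $\ker$ always denotes the kernel of a linear map; the kernel of a morphism $f$ in $\CHBR$ is written $\mathrm{Hker}(f)$.

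\section{Preliminaries}

We collect here the definitions and formal facts that we need. The basic theory of coalgebras and comodules can be found in \cite{Sw}. \medskip

\noindent\textbf{Coalgebras}. The category $\Coalg$ of cocommutative coalgebras has terminal object $\Bbbk$ and binary product $\ot$, with pairing $(y,x)=(y\ot x)\Delta$. The pullback of $f\colon B\to Q$ and $q\colon A\to Q$ is the cotensor product $B\times_QA=\ker(\delta_{f,q})$ (see \cite{GP}), where $\delta_{f,q}\colon B\ot A\to B\ot Q\ot A$ is given by
\begin{equation}\label{eq:delta}
\delta_{f,q}(b\ot a)=b_1\ot f(b_2)\ot a-b\ot q(a_1)\ot a_2 .
\end{equation}
Indeed, $\delta_{f,q}$ is left $B$-colinear and right $A$-colinear, so its kernel is a subbicomodule of $B\ot A$, hence a subcoalgebra by cocommutativity. A morphism $(y,x)$ lands in it exactly when $(y,fy,x)=(y,qx,x)$, that is, when $fy=qx$.

For coalgebra morphisms $\alpha,\beta\colon C\to D$, the image of $\alpha-\beta$ is a coideal, because
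\begin{equation}\label{eq:coideal}
\varepsilon(\alpha-\beta)=0,\qquad
\Delta(\alpha-\beta)=\big((\alpha-\beta)\ot\alpha+\beta\ot(\alpha-\beta)\big)\Delta .
\end{equation}

\noindent\textbf{Hopf braces}. A \emph{skew brace} is a set with two group laws $\cdot$ and $\bullet$, having the same unit, such that $a\bullet(b\cdot c)=(a\bullet b)\cdot a^{-1}\cdot(a\bullet c)$.

\begin{definition}[\cite{AGV}]
A \emph{cocommutative Hopf brace} is a cocommutative coalgebra $A$ carrying two Hopf algebra structures $(\cdot,1,S)$ and $(\bullet,1,T)$ such that
\[
a\bullet(b\cdot c)=(a_1\bullet b)\cdot S(a_2)\cdot(a_3\bullet c)\qquad(a,b,c\in A).
\]
The morphisms of $\CHBR$ are the maps that are Hopf algebra morphisms for both structures.
\end{definition}

By cocommutativity, $S$ and $T$ are coalgebra morphisms. The definition therefore says exactly that $A$ is a skew brace internal to $\Coalg$. As for any internal algebraic structure, it follows that $\CHBR$ has finite limits, computed in $\Coalg$. Bijective morphisms are invertible, and $\Bbbk$ is a zero object.

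For coalgebras $A$ and $C$, let $A(C)$ be the set of coalgebra morphisms $C\to A$. If $A$ is a Hopf brace, then $A(C)$ is a skew brace under the two convolution products, and the functor $A\mapsto A(C)$ preserves finite limits, in particular kernels. By the Yoneda lemma, a coalgebra morphism $A\to B$ is invertible as soon as all the maps $A(C)\to B(C)$ are bijective. \medskip

\noindent\textbf{Semi-abelian categories}. A finitely complete category is \emph{regular} if kernel pairs have coequalizers and regular epimorphisms are stable under pullback. This is equivalent to the existence of pullback-stable (regular epi, mono) factorizations \cite[Chapter 2]{Borceux}. A regular category is \emph{exact} if every equivalence relation is a kernel pair.

In a pointed finitely complete category, consider a morphism of split extensions
\begin{equation}\label{eq:split}
\begin{tikzcd}
K \arrow[r,"i"] \arrow[d,"u"'] & A \arrow[r,shift left,"f"] \arrow[d,"v"] & B \arrow[l,shift left,"s"] \arrow[d,"w"]\\
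K' \arrow[r,"i'"'] & A' \arrow[r,shift left,"f'"] & B'. \arrow[l,shift left,"s'"]
\end{tikzcd}
\end{equation}
Here $i,i'$ are kernels of $f,f'$, the arrows $s,s'$ are sections of $f,f'$, and $vi=i'u$, $f'v=wf$, $vs=s'w$. The category is \emph{protomodular} if $v$ is invertible whenever $u$ and $w$ are. This condition is the \emph{Split Short Five Lemma}.

\begin{definition}[\cite{JMT,Bourn00}]
A category is \emph{semi-abelian} when it is pointed, exact and protomodular and admits binary coproducts. It is moreover \emph{strongly protomodular} when $i'u$ is a kernel in every diagram \eqref{eq:split} in which $w=\Id_B$ and $u$ is a kernel.
\end{definition}

\section{Protomodularity and coproducts in $\CHBR$}\label{sec:formal}

We begin with the two axioms that hold for formal reasons.

\begin{proposition}\label{prop:proto}
If $f\colon A\to B$ in $\CHBR$ has a section $s$ and $K=\mathrm{Hker}(f)$, then
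\[
\phi\colon B\ot K\to A,\qquad b\ot k\mapsto s(b)\cdot k,
\]
is bijective. Consequently, $\CHBR$ is protomodular.
\end{proposition}

\begin{proof}
For each coalgebra $C$, the map $A(C)\to B(C)$ is a split epimorphism of groups with kernel $K(C)$. Hence the coalgebra morphism $\phi$ induces bijections $B(C)\times K(C)\to A(C)$, and is invertible. In \eqref{eq:split} we have $v\phi=\phi'(w\ot u)$, so $v$ is bijective if $u$ and $w$ are.
\end{proof}

The next result is due to Agore and Chirvasitu \cite{AC}. Since only existence is needed, a presentation by generators and relations will do.

\begin{proposition}\label{prop:coprod}
Any two objects $A$, $B$ of $\CHBR$ have a coproduct.
\end{proposition}

\begin{proof}
Let $t$ range over the formal expressions built from a blank symbol and the constant $1$ by means of $\cdot,\bullet,S,T$, and let $n(t)$ be the number of blanks in $t$. The coalgebra
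\[
F=\bigoplus_t\,(A\oplus B)^{\ot n(t)}
\]
is freely generated by the vector space $A\oplus B$ under a constant $1$, two bilinear products and two linear operators, subject to no axioms. These operations are coalgebra morphisms, since they merely concatenate tensors and relabel summands.

Each axiom of an internal skew brace, and each requirement that $A\to F$ or $B\to F$ preserve an operation, asks for an equality $\alpha=\beta$ of coalgebra morphisms into $F$. Let $J_0$ be the sum of the images of all these $\alpha-\beta$, and put
\[
J_{n+1}=J_n+F\cdot J_n+J_n\cdot F+F\bullet J_n+J_n\bullet F+S(J_n)+T(J_n),\qquad J=\bigcup_nJ_n .
\]
By \eqref{eq:coideal}, $J_0$ is a coideal. So is each $J_n$, since coalgebra morphisms carry coideals to coideals. Thus $F/J$ is a cocommutative Hopf brace, generated by the images of two morphisms $A\to F/J\leftarrow B$.

Any morphisms $A\to H\leftarrow B$ in $\CHBR$ extend uniquely to a linear map $F\to H$ preserving the operations. This map is a coalgebra morphism on each summand, and it vanishes on $J_0$, hence on $J$. So $F/J$ is the coproduct.
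\end{proof}

\section{Monomorphisms and Hopf modules}\label{sec:linear}

All the linear algebra in the proof is contained in this section. It is based on the following familiar fact.

\begin{lemma}\label{lem:eigen}
Suppose that $\Bbbk$ is algebraically closed. Every non-zero comodule $M$ over a cocommutative coalgebra $C$ contains an $x\neq0$ with $\rho(x)=x\ot g$ for some group-like element $g\in C$.
\end{lemma}

\begin{proof}
The commutative algebra $C^*$ acts on $M$ by $\xi m=m_0\,\xi(m_1)$. For $m\neq0$, the submodule $C^*m$ is non-zero and finite-dimensional, so it contains a common eigenvector $x$. Then $\rho(x)=x\ot g$ for some $g$, and the comodule axioms force $g$ to be group-like.
\end{proof}

In the next two lemmas the field is arbitrary again. The first is a coalgebraic form of the fact that finite epimorphisms of commutative rings are surjective.

\begin{lemma}\label{lem:mono}
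Every monomorphism $f\colon A\to B$ in $\CHBR$ is injective.
\end{lemma}

\begin{proof}
The kernel pair of $f$ is the diagonal, that is, $\ker(\delta_{f,f})=\Delta(A)$. Neither this equality nor injectivity is affected by extending scalars, so we may take $\Bbbk$ algebraically closed.

The map $f$ is $B$-colinear for the coaction $a\mapsto a_1\ot f(a_2)$, so $\ker(f)$ is a $B$-comodule. If it is non-zero, it contains an $x\neq0$ with $x_1\ot f(x_2)=x\ot g$. By cocommutativity $f(x_1)\ot x_2=g\ot x$, whence $\delta_{f,f}(x\ot x)=0$. So $x\ot x=\Delta(a)$ for some $a$. Applying $\varepsilon\ot\Id$ gives $a=\varepsilon(x)x=\varepsilon(f(x))x=0$, contradicting $x\neq0$.
\end{proof}

Let $K$ be a Hopf subalgebra of a cocommutative Hopf algebra $A$. An \emph{$(A,K)$-Hopf module} is a right $K$-module and right $A$-comodule $M$ such that
\[
\rho(mk)=m_0k_1\ot m_1k_2\qquad(m\in M,\ k\in K).
\]
Morphisms are the $K$-linear, $A$-colinear maps. Their kernels and cokernels are formed as for vector spaces. We put $\overline M=M/MK^+$.

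\begin{lemma}[cf.\ \cite{Radford,Takeuchi}]\label{lem:free}
The functor $M\mapsto\overline M$ from $(A,K)$-Hopf modules to vector spaces is exact, and $\overline M=0$ implies $M=0$.
\end{lemma}

\begin{proof}
The functor commutes with extension of scalars, which preserves and reflects exactness and vanishing. So we may take $\Bbbk$ algebraically closed. We show that every Hopf module $M$ is then free over $K$. This suffices: short exact sequences of Hopf modules will split over $K$, and a $K$-basis of $M$ will give a $\Bbbk$-basis of $\overline M$.

By Zorn's lemma, choose $X\subseteq M$ maximal among the $K$-linearly independent subsets whose $K$-span $XK$ is a subcomodule. Suppose that the Hopf module $N=M/XK$ is non-zero, and take $x\in N$ and $g\in A$ as in Lemma \ref{lem:eigen}. Then
\[
\rho(xk)=xk_1\ot gk_2\qquad(k\in K),
\]
so $xK$ is a subcomodule of $N$. If $xk=0$ then, $g$ being invertible, $xk_1\ot k_2=0$ in $N\ot K$. Applying $n\ot l\mapsto nS(l_1)\ot l_2$ yields $x\ot k=0$, so $k=0$. We can therefore enlarge $X$ by a lift of $x$, contrary to maximality. Hence $M=XK$.
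\end{proof}

\section{The category $\CHBR$ is exact and semi-abelian}\label{sec:exact}

By Lemma \ref{lem:mono}, a reflexive relation on $A$ in $\CHBR$ is a sub-Hopf brace $R\subseteq A\ot A$ containing $\Delta(A)$. Its projections $r_1,r_2$ are the restrictions of $\Id\ot\varepsilon$ and $\varepsilon\ot\Id$.

\begin{proposition}\label{prop:key}
For every reflexive relation $R$ on an object $A$ of $\CHBR$:
\begin{itemize}
\item[1)] the pair $(r_1,r_2)$ has a coequalizer $q\colon A\to Q$;
\item[2)] every pullback of $q$ is surjective and is a cokernel;
\item[3)] $R$ is the kernel pair of $q$.
\end{itemize}
\end{proposition}

\begin{proof}
1). Put $d=r_2-r_1$ and $I=d(R)$. This is a coideal by \eqref{eq:coideal}, and it is stable under $S$ and $T$, which commute with $d$. It is a two-sided ideal for either product $*\in\{\cdot,\bullet\}$, because
\[
a*d(z)=d(\Delta(a)*z),\qquad d(z)*a=d(z*\Delta(a))\qquad(a\in A,\ z\in R).
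\]
So $Q=A/I$ is a Hopf brace, and the projection $q\colon A\to Q$ is the coequalizer. \medskip

\noindent 2). We have $\mathrm{Hker}(r_1)=R\cap(1\ot A)=1\ot K$ for a sub-Hopf brace $K$ of $A$. By Proposition \ref{prop:proto}, applied to $r_1$ and its section $\Delta$,
\begin{equation}\label{eq:R}
R=\mathrm{span}\{a_1\ot a_2\cdot k\mid a\in A,\ k\in K\}.
\end{equation}
Since $d(a_1\ot a_2\cdot k)=a\cdot(k-\varepsilon(k)1)$, we obtain $I=A\cdot K^+$. In particular, $q(a\cdot k)=\varepsilon(k)q(a)$.

We now use $(A,K)$-Hopf modules for the product $\cdot$. For any vector space $V$, the space $V\ot A$ is a Hopf module through its last factor, and $\overline{V\ot A}=V\ot Q$. Let $f\colon B\to Q$ be a morphism in $\CHBR$, and let $P=B\times_QA$, with projection $p=\Id\ot\varepsilon\colon P\to B$. The map $\delta_{f,q}$ of \eqref{eq:delta} is $A$-colinear, and it is $K$-linear because $q(a_1\cdot k_1)\ot a_2\cdot k_2=q(a_1)\ot a_2\cdot k$. Thus
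\[
0\longrightarrow P\longrightarrow B\ot A\xrightarrow{\ \delta_{f,q}\ }B\ot Q\ot A
\]
is an exact sequence of Hopf modules. Lemma \ref{lem:free} turns it into the exact sequence
\[
0\longrightarrow \overline P\longrightarrow B\ot Q\xrightarrow{\ \delta_{f,\Id}\ }B\ot Q\ot Q .
\]
This identifies $\overline P$ with $B\times_QQ$, which $\Id\ot\varepsilon$ maps isomorphically onto $B$. In other words,
\begin{equation}\label{eq:key}
p\ \text{is surjective and}\ \ker(p)=PK^+=P\cdot(1\ot K^+).
\end{equation}
Consider the morphism $j\colon K\to P$, $k\mapsto1\ot k$, for which $pj$ is the zero morphism. If $h\colon P\to H$ is any morphism with $hj$ zero, then $h$ vanishes on $P\cdot(1\ot K^+)$. So $h=h'p$ for a unique linear map $h'$, and $h'$ is a morphism because $p$ is a surjective morphism. Hence $p$ is the cokernel of $j$. \medskip

\noindent 3). Take $f=q$ above, so that $P$ is the kernel pair of $q$. Then $R\subseteq P$, and $R$ is a Hopf submodule by \eqref{eq:R}. Reflexivity gives $p(R)=A$, so $P=R+PK^+$ by \eqref{eq:key}. This says that $\overline{P/R}=0$, and Lemma \ref{lem:free} gives $P=R$.
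\end{proof}

The main theorem follows at once.

\begin{theorem}\label{thm:main}
Over any field $\Bbbk$, cocommutative Hopf braces form a semi-abelian category.
\end{theorem}

\begin{proof}
We know that $\CHBR$ is pointed and finitely complete. It is protomodular and has binary coproducts by Propositions \ref{prop:proto} and \ref{prop:coprod}. Kernel pairs are reflexive relations, so they have coequalizers by part 1) of Proposition \ref{prop:key}. A regular epimorphism is the coequalizer of its kernel pair, so its pullbacks are regular epimorphisms by part 2). Equivalence relations are kernel pairs by part 3).
\end{proof}

\begin{remark}
In Sections \ref{sec:formal}--\ref{sec:exact} we used only that the operations are coalgebra morphisms subject to equations, that $(\cdot,1,S)$ is a Hopf algebra structure, and that $\Bbbk1$ is closed under the operations. The proof therefore applies to the models in $\Coalg$ of any theory of $\Omega$-groups. In particular, it reproves \cite[Theorem 2.10]{GSV} and \cite[Theorem 7.8]{Be}.
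\end{remark}

\begin{remark}
If one grants the exactness of $\Hopf$, as in \cite{GS}, then the exactness of $\CHBR$ needs only the argument for part 1) of Proposition \ref{prop:key}. That argument applies to any reflexive pair, with the common section in place of $\Delta$. It shows that reflexive coequalizers exist and are preserved by the forgetful functor $\CHBR\to\Hopf$. This functor also preserves finite limits and reflects isomorphisms. It therefore preserves and reflects both regular epimorphisms and kernel pairs, and exactness is inherited.
\end{remark}

\section{The category $\CHBR$ is strongly protomodular}

We use two elementary facts about a skew brace $G$, both from \cite[Sections 1 and 2]{GV}. Write $a^{-1}$ and $a^{\dagger}$ for the inverses of $a$ with respect to $\cdot$ and $\bullet$. First, the formulas
\begin{equation}\label{eq:actions}
x\mapsto a\cdot x\cdot a^{-1},\qquad x\mapsto a\bullet x\bullet a^{\dagger},\qquad x\mapsto a^{-1}\cdot(a\bullet x)
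\end{equation}
define actions on $G$ of the groups $(G,\cdot)$, $(G,\bullet)$ and $(G,\bullet)$, respectively. Second, the kernels of skew brace morphisms out of $G$ are exactly the \emph{ideals} of $G$, that is, the sub-skew braces stable under these three actions.

\begin{lemma}\label{lem:kernel}
A sub-Hopf brace $N\subseteq A$ is a kernel in $\CHBR$ if and only if $N(C)$ is an ideal of $A(C)$ for every coalgebra $C$.
\end{lemma}

\begin{proof}
The condition is necessary because $A\mapsto A(C)$ preserves kernels. Conversely, let $R$ be the image of $A\ot N$ under the coalgebra automorphism $a\ot b\mapsto a_1\ot a_2\cdot b$ of $A\ot A$. Then
\[
R(C)=\{(a,a\cdot n)\mid a\in A(C),\ n\in N(C)\}
\]
is the congruence modulo the ideal $N(C)$. In particular, it is a sub-skew brace of $A(C)\times A(C)$ containing the diagonal. By the Yoneda lemma, $R$ is a sub-Hopf brace of $A\ot A$ containing $\Delta(A)$. By Proposition \ref{prop:key} it is the kernel pair of a morphism $q$. For $a\in A(C)$ we now have
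\[
qa=1\iff(1,a)\in R(C)\iff a\in N(C),
\]
so $N=\mathrm{Hker}(q)$.
\end{proof}

What remains is the strong protomodularity of skew braces, known from \cite{BFP}. We check it on generators, as is done for the third action in \cite[Theorem 7.1]{GS}.

\begin{theorem}\label{thm:strong}
Over any field $\Bbbk$, the semi-abelian category of cocommutative Hopf braces is strongly protomodular.
\end{theorem}

\begin{proof}
Take a diagram \eqref{eq:split} with $w=\Id_B$ and $u$ a kernel, and regard $i$ and $i'$ as inclusions. Let $N\subseteq A'$ be the image of the injective morphism $i'u=vi$, and fix a coalgebra $C$.

Since $u$ is a kernel, $N(C)$ is stable under the maps \eqref{eq:actions} for $a\in K'(C)$. Since $N(C)=v(K(C))$ and $K(C)$ is an ideal of $A(C)$, it is also stable under these maps for $a\in v(A(C))$, a set that contains $s'(B(C))$. Now $K'(C)$ and $s'(B(C))$ generate $A'(C)$ for each of the two group laws. Hence $N(C)$ is an ideal of $A'(C)$, and $i'u$ is a kernel by Lemma \ref{lem:kernel}.
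\end{proof}

\end{document}
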